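\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,numbers]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\rkhs}{\mathcal{H}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Gaussian kernel quadrature at random nodes:\\ exact rates and optimal sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast Gaussian kernel quadrature converges at random nodes, in every dimension $d$. If the nodes have polynomially bounded conditional densities, then with high probability the worst-case error equals the integral of the power function up to a polynomial factor. The cancellation that makes Gauss-type rules accurate is therefore unavailable. For every log-concave integration density $p$, this identifies the best error of $n$ such nodes through the Mercer eigenvalues of the kernel with respect to $p^2$, and it identifies an optimal sampling density. For the standard Gaussian measure and length-scale $\ell$, the best error is $\exp(-(c+o(1))(d!\,n)^{1/d})$ with $c=\frac12\arcosh(1+\ell^2)$. Every sampling density that does not depend on $n$ gives exactly $c=\frac12\log(1+\ell^2)$.
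\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on $\R^d$ and $\rkhs$ the reproducing kernel Hilbert space of the Gaussian kernel
\[
k(x,y)=\exp\Big(-\frac{|x-y|^2}{2\ell^2}\Big),\qquad \ell>0 .
\]
Given a set $X=\{x_1,\ldots,x_n\}$ of nodes, \emph{kernel quadrature} approximates $\mu(f)=\int f\dif\mu$ by $\sum_i w_if(x_i)$, with the weights that minimise the worst-case error over the unit ball of $\rkhs$. This error and the \emph{power function} of $X$ are
\[
e(X)=\sup\{\mu(f):\|f\|\le1,\ f|_X=0\},\qquad P_X(x)=\sup\{f(x):\|f\|\le1,\ f|_X=0\},
\]
where $\|\cdot\|$ is the norm of $\rkhs$. In Bayesian quadrature \citep{OHagan,Briol19} they are the posterior standard deviations of $\mu(f)$ and $f(x)$. Clearly
\begin{equation}\label{eq:trivial}
e(X)\le\int P_X\dif\mu .
\end{equation}
This bound ignores cancellation in the integral, and for well-placed nodes it can be too large by an exponential factor.

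For the Gaussian measure, Karvonen and S\"arkk\"a \citep{KS} proposed scaled Gauss--Hermite nodes as a replacement for the commonly used random nodes of Rasmussen and Ghahramani \citep{RG}, and proved exponential convergence under an assumption on the weights. Karvonen, Oates and Girolami \citep{KOG} obtained unconditional exponential bounds for a different scaling. How random nodes compare has remained unclear. Briol et al.\ \citep{Briol17} observed, with the Gaussian kernel and measure as their example, that the sampling distribution can change the error by orders of magnitude, and they posed its optimal choice as an open problem. Upper bounds are known for leverage score sampling \citep{Bach} and for determinantal point processes \citep{BBC}. The lower bound in \citep{Bach} concerns the worst member of a family of integrals rather than a given one. For kernels of finite smoothness more is known. Krieg and Sonnleitner \citep{KrSo} showed that integration and $L^1$-approximation are then equally hard at any nodes, and Bandoni, Robert and Stoehr \citep{BRS} recently derived sampling densities with the optimal algebraic rate. Lower bounds in that setting come from bump functions, which $\rkhs$ does not contain.

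Here we prove matching bounds for the Gaussian kernel. Call random nodes $x_1,\ldots,x_n$ \emph{$\Lambda$-diffuse} if the conditional law of each node, given the others, has a density bounded by $\Lambda$. This covers independent samples from bounded densities, randomly perturbed deterministic nodes, and projection determinantal processes with bounded intensity. The main result, Theorem~\ref{thm:main}, reverses \eqref{eq:trivial}: if $\mu$ and the nodes lie in a ball of radius $R$, then with probability at least $1-\delta$,
\[
e(X)\ge (nR\Lambda/\delta)^{-C}\int P_X\dif\mu,\qquad C=C(d,\ell).
\]
Nothing else is assumed about $\mu$. The proof constructs a majorant of the power function inside $\rkhs$, using the Ohsawa--Takegoshi extension theorem in the manner of Demailly \citep{Demailly}. Together with upper bounds, this gives the following results, in which $m_n=(d!\,n)^{1/d}$.

\begin{itemize}
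\item Let $\mu$ have a log-concave density $p$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the Mercer eigenvalues of $k$ with respect to $p(x)^2\dif x$. For polynomially bounded $\Lambda$ and $R$, the best error of diffuse nodes is $\sqrt{\lambda_{n+1}}$ up to a power of $n$ (Theorem~\ref{thm:lower} and Proposition~\ref{prop:dpp}).
\item Independent sampling from the Christoffel density of the corresponding eigenfunctions attains this error up to a quasi-polynomial factor, with only $1+\eps$ times as many nodes (Theorem~\ref{thm:iid}). The logarithmic oversampling of \citep{Bach,CM} is not needed.
\item For the standard Gaussian measure, the optimal error of diffuse nodes is
\[
\exp\big(-(\tfrac12\arcosh(1+\ell^2)+o(1))\,m_n\big),
\]
and independent nodes achieve it (Corollary~\ref{cor:gauss}).
\item For the same measure, independent samples from \emph{any} fixed density give
\[
e(X)=\exp\big(-(\tfrac12\log(1+\ell^2)+o(1))\,m_n\big)
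\]
almost surely (Theorem~\ref{thm:fixed}). This is in particular the exact rate of the method of \citep{RG}.
\end{itemize}

We know of no earlier exact exponential rates for kernel quadrature at random nodes. The results concern the worst-case error of the realised nodes in exact arithmetic, whereas the criterion in \citep{Briol17} is a mean square error for fixed integrands. They do not determine the best deterministic nodes, which can be better (Section~\ref{sec:compare}), or the best singular sampling law.

\section{Random nodes and the power function}\label{sec:main}

This section proves the reverse of \eqref{eq:trivial}. A dilation of $\R^d$ changes radii, densities and eigenvalues by constant factors, so all proofs take $\ell=1$. In this section $C$ denotes constants that depend only on $d$ and may change from line to line. We write $B_R$ for the closed ball of radius $R\ge1$ about the origin of $\R^d$, and $|E|$ for Lebesgue measure.

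\subsection{The Hilbert space of the Gaussian kernel}

The space $\rkhs$ consists of the functions
\begin{equation}\label{eq:fock}
f(x)=\ee^{-|x|^2/2}F(x),\quad F(z)=\sum_\alpha c_\alpha z^\alpha,\quad
\|f\|^2=\sum_\alpha\alpha!\,c_\alpha^2=\pi^{-d}\int_{\C^d}|F(z)|^2\ee^{-|z|^2}\dif z<\infty,
\end{equation}
with real $c_\alpha$; see \citep{Minh}. We also write $\|F\|$ for $\|f\|$. Note that $|f|\le\|f\|$ on $\R^d$ and $|F(z)|\le\|F\|\ee^{|z|^2/2}$ on $\C^d$. Multiplication by $z_1$ is adjoint to $\partial_1$, and
\begin{equation}\label{eq:ccr}
\|z_1F\|^2=\|F\|^2+\|\partial_1F\|^2 .
\end{equation}

Put $k_x=k(x,\cdot)$ and $k_\nu=\int k_x\dif\nu(x)$. For a finite set $Y$, let $\Pi_Y$ be the orthogonal projection onto the functions that vanish on $Y$. Then $P_Y(x)=\|\Pi_Yk_x\|$, and the worst-case error for a measure $\nu$ is $e_\nu(Y)=\|\Pi_Yk_\nu\|$. For distinct nodes define
\[
X_i=X\setminus\{x_i\},\qquad P_i=P_{X_i}(x_i),\qquad u_i=P_i^{-2}\,\Pi_{X_i}k_{x_i}.
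\]
The $u_i$ are the cardinal functions: $u_i(x_j)=\delta_{ij}$ and $\Pi_Xf=f-\sum_if(x_i)u_i$. Since $u_i$ vanishes on $X_i$,
\begin{equation}\label{eq:cardinal}
\|u_i\|=1/P_i,\qquad |u_i|\le P_{X_i}/P_i,\qquad |\nu(u_i)|\le e_\nu(X_i)/P_i .
\end{equation}

We shall need the power function at complex points. The function $E_z(t)=\ee^{-|t|^2/2+z\cdot t}$ depends holomorphically on $z\in\C^d$ as an element of the complexification of $\rkhs$, and $\|E_z\|=\ee^{|z|^2/2}$. Set
\[
\Omega_Y(z)=\|\Pi_YE_z\|,\qquad \Omega^r_Y(z)=\max_{\zeta\in\C^d,\ |\zeta-z|\le r}\Omega_Y(\zeta).
\]
Then $\log\Omega_Y$ is plurisubharmonic, $\Omega_Y(\bar z)=\Omega_Y(z)\le\ee^{|z|^2/2}$, and $\Omega_Y$ decreases when $Y$ grows. For real $x$ we have $P_Y(x)=\ee^{-|x|^2/2}\Omega_Y(x)$.

\begin{lemma}\label{lem:taylor}
Let $M\ge16(R+1)^2$ be an integer. Let $G$ be holomorphic near the complex ball $|z|\le\sqrt M$, with values in $\C$ or in a Hilbert space, and suppose that $|G(z)|\le K\ee^{|z|^2/2}$ on this ball. Then its Taylor polynomial $G_M$ of degree $M$ satisfies $|G-G_M|\le K2^{-M}$ for $|z|\le R+1$. If $G$ is scalar with real coefficients, then also $\|G_M\|\le KM^C$.
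\end{lemma}

\begin{proof}
Let $G^{(j)}$ be the homogeneous part of degree $j$. Cauchy's estimate gives
\[
|G^{(j)}(z)|\le K\ee^{t^2/2}(|z|/t)^j\qquad\text{for }0<t\le\sqrt M .
\]
With $t=\sqrt M$, the remainder is at most $K\ee^{M/2}\sum_{j>M}4^{-j}\le K2^{-M}$. With $t=\sqrt j$ and $1\le j\le M$, the integral in \eqref{eq:fock} gives
\[
\|G^{(j)}\|^2\le K^2(\ee/j)^j\frac{(j+d-1)!}{(d-1)!}\le3K^2(j+1)^d .
\]
Summation over $j$ completes the proof.
\end{proof}

\subsection{Effect of adding a node}

Multiplication by a linear function is unbounded on $\rkhs$. On a span of kernel translates, however, its norm is controlled, no matter how close the centres are to each other.

\begin{lemma}\label{lem:linear}
Let $u$ lie in the span of $L$ translates $k_y$ with centres in $B_R$. If $x\in B_R$ and $|v|=1$, then the function $t\mapsto v\cdot(t-x)\,u(t)$ has norm at most $2(R+L)\|u\|$.
\end{lemma}

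\begin{proof}
By rotation invariance, let $v$ be the first coordinate vector. In the representation \eqref{eq:fock} the translates are multiples of exponentials $\ee^{y\cdot z}$, which are eigenfunctions of $\partial_1$. Let $F_1,\ldots,F_L$ be their Gram--Schmidt orthonormalisation, the centres being distinct without loss of generality. The matrix $A_{ab}=\langle\partial_1F_b,F_a\rangle$ is upper triangular, and $|A_{aa}|\le R$. Bessel's inequality and \eqref{eq:ccr} give
\[
\sum_bA_{ab}^2=\sum_b\langle F_b,z_1F_a\rangle^2\le1+\sum_bA_{ba}^2 .
\]
Summing over $a\le j$ and cancelling common terms yields $\sum_{a\le j<b}A_{ab}^2\le j$. The strictly upper triangular part of $A$ therefore has Frobenius norm at most $L$, so $\|A\|\le R+L$. By \eqref{eq:ccr}, the norm in question is at most $(1+R+L+R)\|u\|$.
\end{proof}

\begin{lemma}\label{lem:add}
Let $Y\subset B_R$ have fewer than $n$ points.
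\begin{enumerate}
\item For all $x,y\in B_R$,
\begin{equation}\label{eq:add}
|y-x|\,P_Y(y)\le2(R+n)\,P_{Y\cup\{x\}}(y).
\end{equation}
\item Let $\nu$ be a probability measure with $L$ atoms and no other mass, all in $B_R$, and let $h>0$. For all $x\in B_R$ outside a set of measure at most $2h(2R)^{d-1}$,
\[
h\,e_\nu(Y)\le2(R+L+n)\,e_\nu(Y\cup\{x\}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the left-hand sides are positive. For the first part, apply Lemma~\ref{lem:linear} to $u=\Pi_Yk_y/P_Y(y)$ and $v=(y-x)/|y-x|$. The resulting function vanishes on $Y\cup\{x\}$ and equals $|y-x|P_Y(y)$ at $y$.

For the second part, take $u=\Pi_Yk_\nu/e_\nu(Y)$ and any fixed unit vector $v$. The resulting function again vanishes on $Y\cup\{x\}$. Its integral is $e_\nu(Y)(a-v\cdot x)$ for a number $a$ that does not depend on $x$. Exclude the slab $|a-v\cdot x|<h$.
\end{proof}

The next lemma says that the power function is nearly constant around most points.

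\begin{lemma}\label{lem:regular}
Let $Y$ be finite, $M\ge16(R+1)^2$ an integer and $0<r\le1$. For all $x\in B_R$ outside a set of measure at most $CM^{2d+2}R^{d-1}r$,
\[
\Omega_Y^r(x)\le\ee^d\big(\Omega_Y(x)+2^{1-M}\big).
\]
\end{lemma}

\begin{proof}
Let $q$ be a complex polynomial of degree at most $M$, and let $\tilde q$ be $q$ or one of its partial derivatives of any order, not identically zero. On almost every line parallel to the $j$th axis, $\tilde q$ has at most $M$ complex zeros. At distance at least $Mr$ from them we have $|\partial_j\tilde q|\le|\tilde q|/r$. This inequality therefore holds on $B_R$ outside a set of measure $2M^2r(2R)^{d-1}$.

There are at most $d(M+1)^d$ pairs $(\tilde q,j)$. Outside the union of their exceptional sets, $|\partial^\alpha q(x)|\le r^{-|\alpha|}|q(x)|$ for every $\alpha$. Taylor's formula then gives $|q(z)|\le\ee^d|q(x)|$ for $|z-x|\le r$.

The Taylor polynomial of degree $M$ of $z\mapsto\Pi_YE_z$ takes values in a space of dimension at most $(M+1)^d$. Apply the above to its coordinates in an orthonormal basis, and bound the remainder by Lemma~\ref{lem:taylor}.
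\end{proof}

\subsection{A majorant of the power function}

We use the one-point case of the Ohsawa--Takegoshi theorem \citep{OT}. Let $\varphi$ be plurisubharmonic on an open ball $\mathbb B\subset\C^d$ of radius $S$, and let $z_0\in\mathbb B$ satisfy $\varphi(z_0)>-\infty$. Then there is a holomorphic function $q$ on $\mathbb B$ with
\begin{equation}\label{eq:OT}
q(z_0)=1,\qquad\int_{\mathbb B}|q|^2\ee^{-\varphi}\dif z\le C_dS^{2d}\ee^{-\varphi(z_0)} .
\end{equation}
The dependence on $S$ follows by scaling. The two-sided Bergman kernel estimate in the next proof is that of Demailly \citep[Proposition~3.1]{Demailly}. We restrict the kernel to pairs $(z,\bar z)$, which produces a holomorphic function that is non-negative on the real points.

\begin{lemma}\label{lem:majorant}
Let $Y$ be finite, $M\ge16(R+1)^2$ an integer and $0<r\le1/M$. There are $K=(M/r)^C$ and a real polynomial $G$ of degree at most $M$ such that $g=\ee^{-|\cdot|^2/2}G$ satisfies $\|g\|\le K$ and, for all $x\in B_R$,
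\[
g(x)\ge P_Y(x)-K2^{-M},\qquad |g(x)|\le K\big(\ee^{-|x|^2/2}\Omega_Y^r(x)+2^{-M}\big).
\]
\end{lemma}

\begin{proof}
Let $\mathbb B$ be the ball of radius $S=\sqrt M+1$ about the origin. Consider the Hilbert space of holomorphic functions $q$ on $\mathbb B$ with $\int_{\mathbb B}|q|^2\Omega_Y^{-1}\dif z<\infty$, and let $\mathcal K(z,w)$ be its reproducing kernel. By \eqref{eq:OT} with $\varphi=\log\Omega_Y$,
\[
C_dS^{2d}\,\mathcal K(z,z)\ge\Omega_Y(z).
\]
For $|z|\le\sqrt M$, the mean value inequality gives
\[
|q(z)|^2\le Cr^{-2d}\int_{|\zeta-z|\le r}|q|^2\dif\zeta\le Cr^{-2d}\,\Omega_Y^r(z)\int_{\mathbb B}|q|^2\Omega_Y^{-1}\dif\zeta,
\]
so that $\mathcal K(z,z)\le Cr^{-2d}\Omega_Y^r(z)$.

The function $H(z)=C_dS^{2d}\mathcal K(z,\bar z)$ is holomorphic on $\mathbb B$. At real points it is real and at least $\Omega_Y$. The Cauchy--Schwarz inequality and the symmetry of $\Omega_Y$ show that, for $|z|\le\sqrt M$,
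\[
|H(z)|\le C(S/r)^{2d}\,\Omega_Y^r(z)\le C(S/r)^{2d}\,\ee^{|z|^2/2}.
\]
The last step uses $r\sqrt M\le1$. By Lemma~\ref{lem:taylor}, the Taylor polynomial $G=H_M$ has the required properties.
\end{proof}

\subsection{The worst-case error at diffuse nodes}

\begin{theorem}\label{thm:main}
Let $\mu$ be a probability measure supported in $B_R$, and let $X$ consist of $n$ random $\Lambda$-diffuse nodes. Suppose that $R,\Lambda\ge1$ and $0<\delta\le1/2$. With probability at least $1-\delta-\Prob(X\not\subset B_R)$,
\[
(nR\Lambda/\delta)^{-C}\int P_X\dif\mu\le e(X)\le\int P_X\dif\mu,
\]
where $C$ depends only on $d$ and $\ell$.
\end{theorem}

\begin{proof}
Only the first inequality needs proof. Put $\Theta=nR\Lambda/\delta\ge2$ and
\[
h=\Theta^{-c_1},\qquad M=\lceil\Theta^{c_2}\rceil,\qquad r=M^{-2d-3}.
\]
We choose $c_1$ large in terms of $d$, and then $c_2$ large in terms of $c_1$ and $d$. The exponents $C$ below do not depend on $c_2$.

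By Carath\'eodory's theorem, there is a probability measure $\nu$ on $L\le(M+1)^d+1$ points of $B_R$ that agrees with $\mu$ on the functions $\ee^{-|x|^2/2}x^\alpha$ with $|\alpha|\le M$. Lemma~\ref{lem:taylor}, applied to $z\mapsto E_z$, gives $\|k_\mu-k_\nu\|\le2^{1-M}$. Hence
\begin{equation}\label{eq:munu}
e_\nu(X)\le e(X)+2^{1-M}.
\end{equation}

Consider the following conditions.
\begin{enumerate}
\item[(a)] The nodes are at mutual distances at least $h$, and $\mu\{y:\dist(y,X)<h\}\le1/2$.
\item[(b)] $h\,e_\nu(X_i)\le2(R+L+n)\,e_\nu(X)$ for every $i$.
\item[(c)] $\Omega^r_{X_i}(x_i)\le\ee^d(\Omega_{X_i}(x_i)+2^{1-M})$ for every $i$.
\end{enumerate}
By diffuseness and Markov's inequality, (a) fails with probability at most $Cn^2\Lambda h^d$. Now condition on $X_i$ and apply Lemmas~\ref{lem:add} and~\ref{lem:regular} with $Y=X_i$. The probability that $X\subset B_R$ and (b) fails is at most $2n\Lambda h(2R)^{d-1}$. For (c), the corresponding bound is $Cn\Lambda R^{d-1}/M$. Our choice of parameters makes each of the three bounds at most $\delta/3$. From now on, assume that $X\subset B_R$ and that (a)--(c) hold.

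Let $\theta=h/(2(R+n))$. Iterating \eqref{eq:add} from $P_\emptyset=1$ and using (a), we obtain $P_i\ge\theta^n$ and $\int P_X\dif\mu\ge\theta^n/2$. For $c_2$ large this implies
\begin{equation}\label{eq:crude}
P_i\ge2^{-M/2}\quad\text{for every } i,\qquad\int P_X\dif\mu\ge2^{-M/2}.
\end{equation}

Let $g$ be the majorant of Lemma~\ref{lem:majorant} for $Y=X$. Then $\|g\|\le M^C$ and $\mu(g)=\nu(g)$. Since $\Omega_X\le\Omega_{X_i}$, condition (c) and \eqref{eq:crude} give
\[
|g(x_i)|\le M^C(P_i+2^{-M})\le M^CP_i .
\]
Thus $g$ is small at each node on the scale set by the other nodes. Write $g=\Pi_Xg+\sum_ig(x_i)u_i$. By \eqref{eq:cardinal} and (b),
\[
\nu(g)\le e_\nu(X)\|g\|+\sum_{i=1}^n\frac{|g(x_i)|}{P_i}\,e_\nu(X_i)\le M^Ce_\nu(X).
\]
The lower bound on $g$ and \eqref{eq:munu} now yield
\[
\int P_X\dif\mu\le M^Ce(X)+M^C2^{-M}.
\]
For $c_2$ large, \eqref{eq:crude} shows that the last term is at most half of the left-hand side. Since $M$ is bounded by a fixed power of $\Theta$, the theorem follows.
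\end{proof}

\section{Convergence analysis for log-concave measures}\label{sec:convergence}

In this section $\mu$ has a log-concave density $p$, and the constants $C,c>0$ may depend on $d$, $\ell$ and $p$. We use two standard properties of such a density: $p(x)\le C\ee^{-c|x|}$, and $p$ is bounded away from zero on some ball $B$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to Lebesgue measure, and $\|\cdot\|_\infty$ is the supremum.

\subsection{Eigendecomposition with respect to the squared density}

The map $f\mapsto pf$ from $\rkhs$ to $L^2(\R^d)$ is injective and Hilbert--Schmidt. Its singular value decomposition is
\[
p\,\phi_j=\sqrt{\lambda_j}\,\psi_j,\qquad\lambda_1\ge\lambda_2\ge\cdots>0,
\]
where $(\phi_j)$ is an orthonormal basis of $\rkhs$ and $(\psi_j)$ is orthonormal in $L^2(\R^d)$. The $\lambda_j$ are the Mercer eigenvalues of $k$ for the measure $p^2\dif x$. Define the probability densities
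\begin{equation}\label{eq:pi}
\pi_D(x)=\frac1D\sum_{j=1}^D\psi_j(x)^2,\qquad D\ge1 .
\end{equation}
These are Christoffel densities in the sense of \citep{CM}. The same symbol will denote the corresponding measures.

We recall some polynomial inequalities. Let $q$ be a real polynomial of degree at most $b$, where $b\ge1$, and let $|q|_*$ be the Euclidean norm of its coefficients. For a convex body $K$ and a set $E\subset K$ of positive measure, Brudnyi and Ganzburg \citep{BG} proved that $\sup_K|q|\le(4d|K|/|E|)^b\sup_E|q|$. Markov's coefficient bound, applied in each variable, gives $|q|_*\le C^b\sup_{[-1,1]^d}|q|$. Consequently, for $L\ge\sqrt d$ and $E\subset B_L$,
\begin{equation}\label{eq:remez}
|q|_*\le\Big(\frac{CL^d}{|E|}\Big)^b\sup_E|q|,\qquad
\int_Eq^2\dif x\ge\frac{|E|}2\Big(\frac{|E|}{CL^d}\Big)^{2b}|q|_*^2 .
\end{equation}
The second inequality is the first one applied to the half of $E$ on which $|q|$ is smallest. We also need
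\begin{equation}\label{eq:nikolskii}
\sup_K|q|\le\frac{Cb^{2d}}{|K|}\int_K|q|\dif x .
\end{equation}
Indeed, if the supremum is attained at $x_0$, then Markov's inequality on segments shows that $|q|\ge|q(x_0)|/2$ on $x_0+(K-x_0)/(4b^2)$. The constants in \eqref{eq:remez} and \eqref{eq:nikolskii} depend only on $d$.

\begin{lemma}\label{lem:norms}
The eigenvalues satisfy $\exp(-Cj^2)\le\lambda_j\le C\exp(-cj^{1/(2d)})$. Moreover, for all $M\ge2$, $f\in\rkhs$ and $s,t\in\{1,2,\infty\}$,
\[
\|pf\|_s\le M^C\|pf\|_t+\ee^{-M}\|f\| .
\]
\end{lemma}

\begin{proof}
Consider the $j$-dimensional space of functions $f=\ee^{-|\cdot|^2/2}q$, where $q$ is a polynomial of degree less than $j$ in the first coordinate. Here $\|f\|^2\le j!\,|q|_*^2$, while \eqref{eq:remez} with $E=B$ gives $\|pf\|_2\ge C^{-j}|q|_*$. The min-max principle yields the lower bound on $\lambda_j$.

Every $f\in\rkhs$ extends to an entire function with $|f(z)|\le\|f\|\ee^{|z|^2}$. Apply Lemma~\ref{lem:taylor} to $f(z/\sqrt2)$. It shows that for any fixed $C_0$ there is a $C$ such that the Taylor polynomial of $f$ of degree $b=\lceil CM^2\rceil$ is within $2^{-b}\|f\|$ of $f$ on $B_{C_0M}$. If $C_0$ is large, then $p$ has supremum, $L^1$-norm and $L^2$-norm at most $\ee^{-M}$ outside this ball. Thus $f\mapsto pf$ is within $C\ee^{-M}$ of an operator of rank at most $CM^{2d}$, which gives the upper bound on $\lambda_j$. Splitting the integral at the same ball also proves the norm inequality for $s=1$.

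For $s=\infty$ and $t=1$, it suffices to bound $p(y)|f(y)|$ for $y\in B_{C_0M}$. Let $K$ be the convex hull of $y$ and $B$, which lies in $B_{C_0M}$ for large $C_0$. By log-concavity, $p\ge c\,p(y)$ on $K$. Applying \eqref{eq:nikolskii} to the Taylor polynomial gives
\[
p(y)|f(y)|\le Cb^{2d}\big(\|pf\|_1+2^{-b}\|f\|\big),
\]
which is the claim if the constant in $b$ is large. The other cases follow from these and from $\|\cdot\|_2\le\|\cdot\|_1+\|\cdot\|_\infty$, with $M$ replaced by constant multiples of itself.
\end{proof}

Fix $n\ge2$. Taking $M=Cn^2$ in the lemma, we find $A=n^C$ such that
\begin{equation}\label{eq:A}
\|pf\|_s\le A\|pf\|_t+\tfrac12\sqrt{\lambda_{n+1}}\,\|f\|,\qquad s,t\in\{1,2,\infty\}.
\end{equation}
We also choose $R_n=n^C$ so that $\int_{|x|>R_n}p^2\dif x\le n^{-10}\lambda_{n+1}$. For $j\le n$, inequality \eqref{eq:A} gives $|\psi_j|\le2A$, and we have $\psi_j^2\le p^2/\lambda_{n+1}$. Therefore
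\begin{equation}\label{eq:pibounds}
\pi_D\le4A^2,\qquad\pi_D(\R^d\setminus B_{R_n})\le n^{-10}\qquad\text{for }D\le n .
\end{equation}

\subsection{The optimal error of diffuse nodes}

\begin{theorem}\label{thm:lower}
Let $X$ consist of $n\ge2$ random $\Lambda$-diffuse nodes, and let $R,\Lambda\ge1$ and $0<\delta\le1/2$. With probability at least $1-\delta-\Prob(X\not\subset B_R)$,
\[
e(X)\ge(nR\Lambda/\delta)^{-C}\sqrt{\lambda_{n+1}} .
\]
\end{theorem}

\begin{proof}
The span of $\phi_1,\ldots,\phi_{n+1}$ contains a function $f$ of norm one that vanishes on $X$. It satisfies $\|pf\|_2\ge\sqrt{\lambda_{n+1}}$ and $|f|\le P_X$. By \eqref{eq:A},
\[
\int P_X\dif\mu\ge\|pf\|_1\ge\frac{\sqrt{\lambda_{n+1}}}{2A}.
\]
Let $R'\ge R$ and $t=\mu(\R^d\setminus B_{R'})$, and let $\mu'$ be the normalised restriction of $\mu$ to $B_{R'}$. Then $\|k_\mu-k_{\mu'}\|\le2t$. Theorem~\ref{thm:main} for $\mu'$ shows that, with the stated probability,
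\[
e(X)\ge(nR'\Lambda/\delta)^{-C}\Big(\frac{\sqrt{\lambda_{n+1}}}{2A}-t\Big)-2t .
\]
We have $t\le C\ee^{-cR'}$ and $\lambda_{n+1}\ge\ee^{-Cn^2}$. Taking $R'$ to be a sufficiently large fixed power of $nR\Lambda/\delta$ makes the terms with $t$ negligible.
\end{proof}

The bound is sharp up to a power of $n$. The following argument goes back to Ermakov and Zolotukhin \citep{EZ}; see \citep{BBC} for determinantal nodes in kernel quadrature.

\begin{proposition}\label{prop:dpp}
Let $n\ge2$ nodes have the joint density $\frac1{n!}\det[\psi_j(x_i)]_{i,j\le n}^2$. They are $n^C$-diffuse, they lie in $B_{R_n}$ with probability at least $1-n^{-9}$, and $\E\,e(X)^2\le n^C\lambda_{n+1}$.
\end{proposition}

\begin{proof}
Each node has marginal density $\pi_n$. Its conditional density is the square of a unit vector in the span of $\psi_1,\ldots,\psi_n$, and so is at most $n\pi_n$. The first two claims follow from \eqref{eq:pibounds}.

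Let $\mathcal I$ denote interpolation at $X$ from this span. For $l>n$, Cramer's rule and orthonormality show that each coefficient of $\mathcal I\psi_l$ has second moment one. Suppose that $f=\sum_lc_l\phi_l$ has norm at most one and vanishes on $X$. Then $\mathcal I(pf)=0$, so $pf=\sum_{l>n}c_l\sqrt{\lambda_l}(\psi_l-\mathcal I\psi_l)$ and
\[
\|pf\|_2^2\le\sum_{l>n}\lambda_l\|\psi_l-\mathcal I\psi_l\|_2^2 .
\]
The right-hand side does not depend on $f$ and has mean $(n+1)\sum_{l>n}\lambda_l$. Splitting this sum at a large power of $n$ and using the eigenvalue bounds in Lemma~\ref{lem:norms}, we see that the mean is at most $n^C\lambda_{n+1}$. Finally, $|\mu(f)|\le\|pf\|_1$, and \eqref{eq:A} applies.
\end{proof}

\subsection{Independent nodes}

\begin{theorem}\label{thm:iid}
Let $0<\eps\le1$, $D\ge1$ and $n\ge(1+\eps)D$. If the nodes are drawn independently from $\pi_D$, then with probability at least $1-n^{-2}$,
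\[
e(X)\le\exp\big(C\eps^{-1}\log^2n\big)\sqrt{\lambda_{D+1}} .
\]
\end{theorem}

The idea is that a region where the power function is large cannot contain more nodes than there are functions concentrated on it. We count these functions by a trace, as in Landau's work \citep{Landau}.

\begin{proof}
Since $n\ge D+1$, we may assume that $\eps\ge1/n$. Write $\lambda=\lambda_{D+1}$, $R=R_n$ and $W_Y=pP_Y/\sqrt\lambda$. Let $Q$ be the orthogonal projection of $L^2(\R^d)$ onto the span of $\psi_1,\ldots,\psi_D$. For $f\in\rkhs$ and measurable $U\subset\R^d$,
\begin{equation}\label{eq:three}
\|(I-Q)pf\|_2\le\sqrt\lambda\,\|f\|,\qquad
\|pf\|_{L^2(\R^d\setminus B_R)}\le\sqrt\lambda\,\|f\|,\qquad
\|Q1_U\|_{\mathrm{HS}}^2=D\,\pi_D(U).
\end{equation}
By \eqref{eq:pibounds} we can fix $r=n^{-C}$ such that any $n$ balls of radius $r$ have total $\pi_D$-measure at most $n^{-10}$.

We first prove a deterministic estimate. We claim that there is $K=n^C$ such that, for $T\ge K$ and any distinct nodes in $B_R$, the set $J=\{i:W_{X_i}(x_i)>T\}$ satisfies
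\begin{equation}\label{eq:count}
\Big(1-\frac1{4n}\Big)\#J\le D\big(\pi_D\{W_X>T/K\}+n^{-10}\big).
\end{equation}
Let $U$ be the union of $\{W_X>T/K\}$ and the balls of radius $r$ about the nodes. For $i\in J$ put $f_i=u_i/p(x_i)$. By \eqref{eq:cardinal} and \eqref{eq:add},
\[
\sqrt\lambda\,\|f_i\|\le\frac1T,\qquad
|pf_i|\le\frac{W_{X_i}}T\le\frac{2(R+n)}{rK}\quad\text{on }B_R\setminus U .
\]
Consider $f=\sum_{i\in J}c_if_i$ with $\max_i|c_i|=1$. Since $(pf)(x_i)=c_i$ and $\sqrt\lambda\|f\|\le n/K$, inequality \eqref{eq:A} gives $\|pf\|_2\ge1/(2A)$ when $K\ge n$. On the other hand, \eqref{eq:three} gives
\[
\|pf-Q1_Upf\|_2\le\|(I-Q)pf\|_2+\|pf\|_{L^2(\R^d\setminus U)}
\le\frac{2n}K+\frac{2n(R+n)|B_R|^{1/2}}{rK}.
\]
If $K$ is a large enough power of $n$, this is at most $\|pf\|_2/(8n)$. The functions $pf_i$ thus span a space of dimension $\#J$ on which $Q1_U$ decreases norms by at most the factor $1-1/(8n)$. The last identity in \eqref{eq:three} now proves \eqref{eq:count}.

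Next we take expectations. Put
\[
a(T)=\Prob\big(W_{X_1}(x_1)>T\big)=\E\,\pi_D\{W_{X_1}>T\}.
\]
Then $\E\,\#J=n\,a(T)$ and $W_X\le W_{X_1}$. The event $X\not\subset B_R$ has probability at most $n^{-9}$, and $(1+\eps)(1-1/(4n))\ge1+\eps/2$. Hence \eqref{eq:count} implies
\[
a(T)\le\frac{a(T/K)}{1+\eps/2}+2n^{-9}\qquad\text{for }T\ge K .
\]
Iteration gives $a(K^j)\le(1+\eps/2)^{-j}+6n^{-8}$. Choose $j=\lceil C\eps^{-1}\log n\rceil$ so that this is at most $7n^{-8}$, and set $T=K^j$ and $V=\{W_X>T\}$. By Markov's inequality, $\pi_D(V)\le1/(4n)$ with probability at least $1-28n^{-7}\ge1-n^{-2}$.

On this event $1_VQ$ has norm at most $1/2$. If $\|f\|\le1$ and $f|_X=0$, then $|pf|\le T\sqrt\lambda$ outside $V$. Therefore \eqref{eq:three} yields
\[
\|pf\|_2\le\|pf\|_{L^2(\R^d\setminus V)}+\|1_VQpf\|_2+\|(I-Q)pf\|_2
\le\big(T|B_R|^{1/2}+2\big)\sqrt\lambda+\tfrac12\|pf\|_2 .
\]
We conclude by using $|\mu(f)|\le\|pf\|_1$ and \eqref{eq:A}.
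\end{proof}

By \eqref{eq:pibounds}, these nodes are among those covered by Theorem~\ref{thm:lower}, with $\Lambda$ and $R$ polynomial in $n$. For fixed $\eps$, the factor $\exp(C\eps^{-1}\log^2n)$ is negligible compared with the decay of the eigenvalues in Lemma~\ref{lem:norms}.

\section{The Gaussian measure}\label{sec:gauss}

Let $\mu$ now be the standard Gaussian measure on $\R^d$. Define
\[
\tau=\frac1{1+\ell^2},\qquad\rho=1+\ell^2-\ell\sqrt{2+\ell^2},\qquad m_n=(d!\,n)^{1/d},
\]
so that $\log(1/\rho)=\arcosh(1+\ell^2)$.

\subsection{Optimal sampling}

The measure $p^2\dif x$ is a multiple of the Gaussian measure with variance $1/2$. Its Mercer expansion is explicit \citep{FM}. In the notation of \citep[Section~2.1]{KS} it corresponds to $\alpha=1$, whereas $\mu$ corresponds to $\alpha=1/\sqrt2$. With $\beta=(1+2/\ell^2)^{1/4}$ and the $L^2(\R)$-normalised Hermite functions $h_0,h_1,\ldots$, the eigenvalues and the functions $\psi$ are
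\[
\Big(\frac{1-\rho}{2\sqrt\pi}\Big)^d\rho^{j_1+\cdots+j_d}\qquad\text{and}\qquad
(t_1,\ldots,t_d)\mapsto\beta^{d/2}\prod_{a=1}^dh_{j_a}(\beta t_a),
\]
for $j_1,\ldots,j_d\ge0$. The density \eqref{eq:pi} is thus an explicit mixture of products of squared Hermite functions. There are $\binom{m+d}d$ multi-indices of total degree at most $m$. Hence $\lambda_{n+1}/\rho^{m_n}$ lies between two positive constants.

\begin{corollary}\label{cor:gauss}
Let the $n$ nodes be $\Lambda$-diffuse and lie in $B_R$ with probability tending to one, where $\Lambda,R\ge1$ may depend on $n$ and $\log(\Lambda R)=o(m_n)$. Then, with probability tending to one,
\[
e(X)\ge\rho^{(1+o(1))m_n/2}.
\]
Conversely, let $\eps=m_n^{-1/2}\log n$ and $D=\lfloor n/(1+\eps)\rfloor$. For large $n$, independent nodes from $\pi_D$ satisfy
\[
n^{-C}\rho^{m_n/2}\le e(X)\le\exp\big(C\sqrt{m_n}\log n\big)\,\rho^{m_n/2}
\]
with probability at least $1-3n^{-2}$.
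\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:lower} with $\delta=n^{-2}$, Theorem~\ref{thm:iid} and \eqref{eq:pibounds}. For the upper bound, note that $m_D\ge m_n-C\sqrt{m_n}\log n$.
\end{proof}

\subsection{Fixed sampling distributions}

The optimal density spreads out as $n$ grows. We now show that all densities which stay fixed give one and the same smaller exponent. Let $x_1,x_2,\ldots$ be independent with a common absolutely continuous law $\sigma$. No assumption is made on its support, its tails or the size of its density. The proof of the next lemma uses the determinant potential familiar from the analysis of linear bandits.

\begin{lemma}\label{lem:norming}
For every $\eps\in(0,1)$ there are $K,L\ge1$ such that, almost surely, the following holds for all large $n$. Every real polynomial $q$ of degree at most $b=\lfloor(1-\eps)m_n\rfloor$ satisfies
\[
|q|_*\le K^b\max\{|q(x_i)|:i\le n,\ x_i\in B_L\}.
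\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $d$, $\eps$ and $\sigma$. Choose $L\ge\sqrt d$ with $\sigma(B_L)\ge1-\eps/8$. By absolute continuity and the first inequality in \eqref{eq:remez}, there is $\theta\in(0,1)$ such that
\begin{equation}\label{eq:smallball}
\sigma\{x\in B_L:|q(x)|\ge\theta^b|q|_*\}\ge1-\eps/4
\end{equation}
for all $b\ge1$ and all $q$ of degree at most $b$.

Let $D=\binom{b+d}d$, let $v(x)=1_{B_L}(x)(x^\alpha)_{|\alpha|\le b}\in\R^D$, and put $G_j=\sum_{i\le j}v(x_i)v(x_i)^{\mathsf T}$. Choose measurably a unit eigenvector $q_j$ for the smallest eigenvalue of $G_{j-1}$, and view it as a polynomial. Call $j$ successful if $x_j\in B_L$ and $|q_j(x_j)|\ge\theta^b$. By \eqref{eq:smallball} and Azuma's inequality, at least $(1-\eps/2)n$ of the indices $j\le n$ are successful, except with probability $\ee^{-cn}$.

Let $t=\ee^{-Hb}$ for a large constant $H$, and suppose that $G_n$ has an eigenvalue at most $t$. Then so does every $G_{j-1}$. The ratios
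\[
\frac{\det(G_j+tI)}{\det(G_{j-1}+tI)}=1+v(x_j)^{\mathsf T}(G_{j-1}+tI)^{-1}v(x_j)
\]
are at least one, and at least $\theta^{2b}/(2t)$ for successful $j$. Their product is at most $(C^b/t)^D$. Taking logarithms gives
\[
(1-\eps/2)\,n\,(H-C)\le D\,(H+C),
\]
with $C$ independent of $H$. Since $D/n\to(1-\eps)^d\le1-\eps$, this is impossible when $H$ and $n$ are large. Hence $q^{\mathsf T}G_nq\ge t|q|_*^2$ for all $q$. The claim follows from $n\le C^b$ and the Borel--Cantelli lemma.
\end{proof}

\begin{theorem}\label{thm:fixed}
For every absolutely continuous $\sigma$, almost surely,
\[
\lim_{n\to\infty}\frac{\log e(\{x_1,\ldots,x_n\})}{(d!\,n)^{1/d}}=-\frac12\log(1+\ell^2).
\]
\end{theorem}

\begin{proof}
Dilate by $1/\ell$, so that the kernel has unit length-scale, and keep the original value of $\tau$. For $f=\ee^{-|\cdot|^2/2}F$ the integral becomes
\[
\mu(f)=\kappa\,\E F(\sqrt\tau Z),\qquad\kappa=(\ell^2\tau)^{d/2},
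\]
where $Z$ is a standard normal vector. In the representation \eqref{eq:fock}, $k_\mu$ corresponds to $\kappa\ee^{\tau z\cdot z/2}$. The homogeneous part of degree $2j$ of this function has squared norm $\kappa^2\tau^{2j}\binom{j+d/2-1}j$.

Fix a small rational $\eps>0$, and let $b$, $K$ and $L$ be as in Lemma~\ref{lem:norming}. Constants $C_\eps$ may depend on $\eps$ and $\sigma$, while constants $C$ depend only on $d$ and $\ell$.

For the upper bound, let $\|F\|\le1$ and let $F$ vanish at the nodes. On $B_L$, the difference between $F$ and its Taylor polynomial $F_b$ is at most $\sum_{j>b}L^j/\sqrt{j!}\le C_\eps^b/\sqrt{b!}$. Lemma~\ref{lem:norming} therefore gives $|F_b|_*\le C_\eps^b/\sqrt{b!}$. Put $b'=\lfloor(1-\eps)b\rfloor$. Then
\[
\|F_{b'}\|\le\sqrt{b'!}\,|F_b|_*\le C_\eps^b\sqrt{b'!/b!},
\]
which decays faster than any exponential in $b$. Treating the degrees up to $b'$ and above $b'$ separately, we obtain
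\[
|\mu(f)|\le\|F_{b'}\|+Cb^d\tau^{b'/2}.
\]
Thus the upper limit in the theorem is at most $\frac12(1-\eps)^2\log\tau$.

For the lower bound, let $m$ be the smallest even integer not less than $m_n$. Put $\eta=(2d\eps)^{1/d}$ and $a=\lceil\eta m\rceil$, and assume that $\eta<\min(\sqrt\tau,1/4)$. Since
\[
\binom{b+d}d+\binom{a+d}d\ge\big((1-\eps)^d+2d\eps\big)\,n>n,
\]
there are real polynomials $s$ and $q$ of degrees at most $b$ and $a$, not both zero, such that $s+z_1^mq$ vanishes at all the nodes. Lemma~\ref{lem:norming} gives $|s|_*\le C_\eps^m|q|_*$. In particular, $q\ne0$. Normalise so that $\tilde q(y)=q(\sqrt m\,y)$ has $|\tilde q|_*=1$, which implies $|q|_*\le1$. We use the function
\[
F=q\,(s+z_1^mq)=qs+z_1^mq^2,
\]
which vanishes at the nodes.

For $|\alpha|\le m$ and $|\gamma|\le j\le m$ we have $\|z^{\gamma+\alpha}\|^2\le j!\,(2m)^{|\alpha|}$. Expanding in monomials therefore gives
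\begin{equation}\label{eq:twonorms}
\|qs\|\le C_\eps^m\sqrt{b!},\qquad\|z_1^mq^2\|\le C^a\sqrt{m!}.
\end{equation}
The second term of $F$ is non-negative on $\R^d$, and its contribution to the integral is
\[
\kappa\,(2\pi\tau)^{-d/2}\,m^{(m+d)/2}\int_{\R^d}\big(y_1\ee^{-|y|^2/(2\tau)}\big)^m\,\tilde q(y)^2\dif y .
\]
Restrict this integral to the cube of side $\eta$ centred at $(\sqrt\tau,0,\ldots,0)$. There the expression in parentheses is at least $\sqrt{\tau/\ee}\,\ee^{-C\eta}$. By \eqref{eq:remez}, the integral of $\tilde q^2$ over the cube is at least $(\eta/C)^{Ca}$. For large $n$, Stirling's formula then shows that the contribution is at least
\[
\sqrt{m!}\;\tau^{m/2}\exp\big(-C\eta\log(1/\eta)\,m\big).
\]
Because $b\le(1-\eps)m$, the first bound in \eqref{eq:twonorms} is smaller than $\sqrt{m!}$ by a super-exponential factor. Hence $qs$ is negligible both in the integral and in the norm. Dividing by the norm shows that the lower limit is at least $\frac12\log\tau-C\eta\log(1/\eta)$. Letting $\eps\to0$ completes the proof.
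\end{proof}

\subsection{Effect of the length-scale and comparison with deterministic nodes}\label{sec:compare}

Write the error as $\exp(-(c+o(1))m_n)$. For small $\ell$, a fixed density gives $c\approx\ell^2/2$, while optimal sampling gives $c\approx\ell/\sqrt2$. The gain from adapting the density to $n$ is thus unbounded as $\ell\to0$. As $\ell\to\infty$, the difference between the two exponents tends to $\frac12\log2$.

In one dimension $m_n=n$. The table compares the two exact exponents with the empirical exponents reported for scaled Gauss--Hermite nodes in \citep[Section~5.4]{KS}.
\begin{center}
\begin{tabular}{lccc}
\hline
 & Any fixed density & Best diffuse nodes & Observed in \citep{KS}\\
\hline
$\ell=0.2$ & $0.020$ & $0.141$ & $0.21$\\
$\ell=1$ & $0.347$ & $0.658$ & $0.98$\\
\hline
\end{tabular}
\end{center}
The observed exponents are about $50\%$ larger than any that diffuse nodes can have. There is also a rigorous separation. The rules of \citep{KOG} have error $O((1+\ell^2)^{-n})$, and $\log(1+\ell^2)>\frac12\arcosh(1+\ell^2)$ for $\ell\ge1$. Diffuseness therefore cannot be dropped from Theorems~\ref{thm:main} and~\ref{thm:lower}.

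This advantage requires exponentially precise nodes. Move each node of such a rule by an independent uniform displacement from an interval of length $\ee^{-o(n)}$. The nodes become $\ee^{o(n)}$-diffuse. By Corollary~\ref{cor:gauss}, with probability tending to one, no choice of weights then gives an exponent larger than $\frac12\arcosh(1+\ell^2)+o(1)$.

In higher dimensions, the error bound of \citep{KOG} for isotropic tensor product rules corresponds to $c=(d!)^{-1/d}\log(1+\ell^2)$. Since $d!>2^d$ for $d\ge4$, Theorem~\ref{thm:fixed} shows that, from dimension four onwards, independent samples from any fixed density converge faster than that bound.

\end{document}
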